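\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\bar}{\overline}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\numberwithin{equation}{section}

\title{A short proof of the classification of preperiodic graphs\\ over the cyclotomic quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doyle determined the possible graphs of rational preperiodic points of a quadratic polynomial over $\Q(i)$ or $\Q(\sqrt{-3})$, assuming that no rational cycle has length greater than $5$. His proof depends on extensive machine computation. We give a proof that can be checked by hand from published results over $\Q$ and tables of elliptic curves. One descent treats both non-modular curves of genus $2$ over both fields. In the one case where the rank grows, the dynamics modulo $3$ reduces the problem to three polynomial congruences modulo $27$.
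\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $f\in K[z]$ a polynomial of degree at least $2$. A point $z$ is \textbf{periodic} if $f^n(z)=z$ for some $n\ge1$, and the least such $n$ is its \textbf{period}. It is \textbf{preperiodic} if some $f^m(z)$ with $m\ge0$ is periodic, and the least such $m$ is its \textbf{preperiod}. The preperiodic points in $K$, with the arrows $z\to f(z)$, form a directed graph $G(f,K)$. This graph is finite by Northcott's theorem, and Morton and Silverman \cite{MS} conjecture that its size is bounded in terms of $\deg f$ and $[K:\Q]$.

For quadratic polynomials over $\Q$, period $4$ was excluded by Morton \cite{Mo2} and period $5$ by Flynn, Poonen and Schaefer \cite{FPS}. Poonen \cite{Po} found the twelve graphs that occur when all periods are at most $3$. Doyle \cite{Do2} proved the following analogue, in which $\omega$ is a primitive cube root of unity. The labels are explained in Appendix~\ref{app:graphs}.

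\begin{thm}\label{thm:main}
Let $K$ be $\Q(i)$ or $\Q(\omega)$, and let $f\in K[z]$ be a quadratic polynomial all of whose periodic points in $K$ have period at most $5$.
\begin{enumerate}
\item If $K=\Q(i)$, then $G(f,K)$ is isomorphic to one of
\begin{center}\rm
0, 3(2), 4(1,1), 4(2), 5(1,1)a, 5(1,1)b, 5(2)a, 6(1,1), 6(2), 6(2,1), 6(3),\\ 8(2,1,1), 8(3), 10(2,1,1)a.
\end{center}
\item If $K=\Q(\omega)$, then $G(f,K)$ is isomorphic to one of
\begin{center}\rm
0, 3(2), 4(1), 4(1,1), 4(2), 5(1,1)a, 6(1,1), 6(2), 6(3), 7(2,1,1)a,\\ 8(2)a, 8(2,1,1), 8(3).
\end{center}
\end{enumerate}
\end{thm}

The proof in \cite{Do2} computes ranks of twisted Jacobians in Magma, determines their torsion over all quadratic fields, and quotes results on curves of genus $4$ and $5$. Its hardest step is period $5$ over $\Q(i)$. That step requires generators for a Mordell--Weil group of rank $2$ and the solution of systems of two-variable $2$-adic power series, obtained from expansions to degree $32$.

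We keep the strategy of studying points on dynamical modular curves, and make three changes.
\begin{enumerate}
\item[(1)] The two non-modular curves of genus $2$ in the problem have the same reduction modulo $2$. One descent handles both curves over both fields. In three of the four cases it shows that there are no new points.
\item[(2)] The fourth case is period $5$ over $\Q(i)$. A quadratic polynomial has no $5$-cycle over $\F_9$, so the point in question lies in a rational residue disk at $3$. Two one-variable integrals then suffice, and no generators are needed.
\item[(3)] The graphs are classified directly, using only curves of genus at most $2$.
\end{enumerate}

Several ingredients have precedents. The descent map is that of Cassels \cite{Ca} and \cite{FPS}; for its relation to class groups and units see Schaefer \cite{Sc}. The argument with deficient places comes from Poonen and Stoll \cite{PS}. Integrating to both $P+\bar P$ and $P-\bar P$ is a form of the Chabauty method of Wetherell and Siksek \cite{Si}, which \cite{Do2} also uses. Panraksa \cite{Pa} has recently excluded quadratic points of period $5$ for polynomials with \emph{rational} coefficients; he too forces points into the disks of the cusps by counting over a residue field, and computes logarithms from divisors modulo a prime power. The points over our two fields on the classical modular curves that appear below were determined by Najman \cite{Na1,Na2}, and period $4$ over $\Q(i)$ was first excluded by Erkama \cite{Er}. We do not need these last results.

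Section~\ref{sec:curves} sets up the curves and \S\ref{sec:descent} contains the descent. We find the required points in \S\ref{sec:points} and deduce Theorem~\ref{thm:main} in \S\ref{sec:proof}. The $3$-adic calculation is in Appendix~\ref{app:3adic}.

\subsection*{A remark on computations}
No result of \cite{Do2} is used. Besides standard theory, we quote results over $\Q$ and data on two sextic fields from \cite{Mo2,FPS,Po}, entries of Cremona's tables \cite{Cr}, and a count of divisors from \cite{Ogg,DFK}. Some of those sources used computers. All other calculations can be done by hand.

\section{Dynamical modular curves}\label{sec:curves}

From now on $K=\Q(\sqrt d)$ with $d\in\{-1,-3\}$, and a bar denotes complex conjugation. After a linear change of variable we may assume $f=f_c:=z^2+c$ with $c\in K$. Call $c$ \textbf{generic} if $c\ne1/4$ and $0$ is not preperiodic. For generic $c$, the points of preperiod $1$ are the negatives of the periodic points. Call a periodic point $z\in K$ \textbf{branched} if $-z=f_c(r)$ for some $r\in K$. The points of preperiod $2$ in $K$ are the resulting pairs $\pm r$.

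\subsection{Periods $1$ and $2$}
The fixed points are the roots of $z^2-z+c$, with discriminant $1-4c$. The points of period $2$ are the roots of $z^2+z+c+1$, provided that the discriminant $-3-4c$ is nonzero. We need six curves of genus $1$:
\begin{align*}
E_{11}&: y^2=2(x^3+x^2-x+1), & E_{17}&: y^2=5x^4+8x^3+6x^2-8x+5,\\
E_{14}&: y^2=(x^2-x-1)^2+8x(x-1), & E_{24}&: y^2=(3-x^2)(1+x^2),\\
E_{15}&: y^2=(5-x^2)(1+3x^2), & E_{40}&: y^2=2(x^4+2x^3-2x+1).
\end{align*}
The next lemma repeats Poonen's parametrizations \cite[\S3]{Po}.

\begin{lem}\label{lem:12}
Let $c$ be generic. Each condition below gives an affine $K$-point with $x\ne\pm1$ on the curve named.
\begin{enumerate}
\item Some point of $K$ of preperiod $3$ lands on a cycle of length $1$ or $2$: the curve $E_{11}$.
\item There are two branched fixed points: the curve $E_{24}$, with $c=-2(1+x^2)/(1-x^2)^2$.
\item There are a branched fixed point and a $2$-cycle in $K$: the curve $E_{15}$, with $y\neq0$.
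\item There are two branched points of period $2$: the curve $E_{40}$.
\item There are a branched point of period $2$ and a fixed point in $K$: the curve $E_{17}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $p$ is fixed and $f_c(r)=-p$. Then $c=p-p^2$ and $r^2=p(p-2)$. With $x=-r/p$ we get $x\neq\pm1$ and $p=2/(1-x^2)$, hence the formula for $c$. Conditions (A), (B), (C) say that $r-c$, $p^2-1$, $-3-4c$ respectively are squares, the last one nonzero. Multiplied by $(1-x^2)^2$, these are the right sides of $E_{11}$, $E_{24}$, $E_{15}$.

Suppose that $q$ has period $2$ and $f_c(r)=-q$. Then $c=-q^2-q-1$ and $r^2=q^2+1$. With $x=(1-r)/q$ we get $x\ne\pm1$ and $q=2x/(x^2-1)$. Conditions (A), (D), (E) say that $r-c$, $(q+1)^2+1$, $1-4c$ respectively are squares. Multiplied by $(1-x^2)^2$, these are the right sides of $E_{11}$, $E_{40}$, $E_{17}$.
\end{proof}

\subsection{Period $3$}
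Let $z$ have period $3$, and put $\tau=z+f_c(z)$. The successive differences along the cycle are in the ratio $1:\tau:-(1+\tau)$, so $\tau\ne0,-1$. Solving for $z$ and $c$ gives the formulas of Walde and Russo (see \cite[Thm.~1]{Po}):
\begin{equation}\label{eq:three}
z=\frac{\tau^3+2\tau^2+\tau+1}{2\tau(\tau+1)},\qquad c=-\frac{t^2+7}4,\qquad t=t(\tau):=\tau-\frac1\tau-\frac1{\tau+1}.
\end{equation}
Here $(t-1)/2$ is the sum of the points of the cycle. Since $f_c(z)\ne z$, we also have $\tau^2+\tau+1\ne0$. Finally, $-z-c=g_3(\tau)/(2\tau(\tau+1))^2$, where
\[
C_3:\quad y^2=g_3(x):=x^6-2x^4+2x^3+5x^2+2x+1 .
\]
Poonen \cite[\S4]{Po} proved that the affine points of $C_3(\Q)$ have $x\in\{0,\pm1\}$.

\subsection{Periods $4$ and $5$}\label{sub:45}
A point of period $n$ in $K$ gives a $K$-point of the dynatomic curve $X_1(n)$, the smooth projective curve parametrizing such pairs $(z,c)$. Its cycle gives a $K$-point of the quotient $X_0(n)$ by $z\mapsto f_c(z)$. Periods $4$ and $5$ do not occur over $\Q$, and there are models
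\begin{align*}
X_1(4)&:\quad y^2=x(x^2+1)(1+2x-x^2),\\
C_5=X_0(5)&:\quad y^2=g_5(x):=x^6+8x^5+22x^4+22x^3+5x^2+6x+1;
\end{align*}
see \cite{Mo2} and \cite{FPS}. By \cite{FPS}, the Jacobian of $C_5$ has rank $1$ over $\Q$, and the function $c$ on $C_5$ satisfies
\begin{equation}\label{eq:c}
8x^2(x+3)^2\,c\in\Z[x,y].
\end{equation}

\section{Quadratic points on $C_3$ and $C_5$}\label{sec:descent}

Let $C:y^2=g(x)$ be either $C_3$ or $C_5$. Let $J$ be its Jacobian and $\infty^\pm$ its points at infinity, and put
\[
D=[\infty^+-\infty^-],\qquad J(K)^-=\{Q\in J(K):\bar Q=-Q\}.
\]
In both cases $g=h^2+4u$, where
\[
(h,u)=(x^3-x+1,\ x^2+x)\ \text{ for } C_3,\qquad (h,u)=(x^3+4x^2+3x-1,\ x^2+3x)\ \text{ for } C_5 .
\]
The substitution $y=2v+h$ shows that the two curves have the same good reduction at $2$, namely
\[
v^2+(x^3+x+1)v=x^2+x.
\]
For $x\in\F_4\setminus\F_2$ this reads $v^2+xv=1$, which has no solution in $\F_4$. For $x\in\F_2\cup\{\infty\}$ both points are defined over $\F_2$. Hence
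\begin{equation}\label{eq:F4}
C(\F_4)=C(\F_2).
\end{equation}

\subsection{The sextic fields}
Let $L=\Q(T)$ with $g(T)=0$. We quote the following from \cite[\S4]{Po} and \cite[\S6]{FPS}. The Galois group of $g$ is $S_6$, the class number of $L$ is $1$, and $2\OO_L$ is the square of a prime of norm $8$. For $g_3$ the discriminant is $-2^{12}\cdot743$ and there is no real root. For $g_5$ the discriminant is $2^{12}\cdot3701$ and there are two real roots.

In particular $L$ has no quadratic subfield. So its only roots of unity are $\pm1$, and $g$ is irreducible over $K$, which means that $J(K)[2]=0$.

We also need the factorizations modulo $3$, which are checked by looking for roots in $\F_9$. The polynomial $g_3$ is $x-1$ times the irreducible quintic $x^5+x^4-x^3+x^2-1$. The polynomial $g_5$ is irreducible, being the norm from $\F_9$ of the irreducible cubic $x^3+x^2+ix-1$.

\begin{lem}\label{lem:units}
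A unit of $L$ that is a square modulo $2\OO_L$ lies in $\pm L^{*2}$.
\end{lem}

\begin{proof}
Put $\varepsilon=h(T)/2$, so that $\varepsilon^2=-u(T)$. The order $\Z[T,\varepsilon]$ contains $\Z[T]$ with index at least $8$, and wild ramification makes the discriminant of $L$ divisible by $2^6$. Thus $\OO_L=\Z[T,\varepsilon]$. Let $\theta$ and $\nu$ be the classes of $T$ and $\varepsilon-T^2$ modulo $2$. Then $\theta^3=\theta+1$ and $\nu^2=\theta^4+\theta^2+\theta=0$, so
\[
\OO_L/2\OO_L=\F_8\oplus\F_8\nu,\qquad \F_8=\F_2(\theta).
\]
The rule $\alpha+\beta\nu\mapsto\beta/\alpha$ defines a homomorphism $\ell:\OO_L^*/\pm\OO_L^{*2}\to\F_8$, which vanishes on the units that are squares modulo $2$. We must show that $\ell$ is injective. Its source has $\F_2$-dimension $2$ for $C_3$ and $3$ for $C_5$.

As $g=1$ at both roots of $u$, the elements $T$, $u(T)$ and $\varepsilon$ are units. Further units come from the identities
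\begin{align*}
C_3:&\quad (\varepsilon-1)^2=T\varepsilon^2,\\
C_5:&\quad (\varepsilon+1)^2=-T\varepsilon^2,\qquad (\varepsilon+T^2+4T+3)(\varepsilon-T^2-2T+1)=1 .
\end{align*}
The values of $\ell$ at $\varepsilon$, $\varepsilon\mp1$ and $\varepsilon+T^2+4T+3$ are $\theta^2+\theta+1$, $\theta$ and $1$. These are linearly independent, so $\ell$ is injective in both cases.
\end{proof}

\subsection{The descent}
Cassels's homomorphism $J(K)\to(KL)^*/K^*(KL)^{*2}$ is given by
\[
[Q_1+Q_2-\infty^+-\infty^-]\longmapsto(x(Q_1)-T)(x(Q_2)-T)
\]
for affine points with $y\ne0$. Its kernel is generated by $2J(K)$ and $D$; see \cite[Lem.~5.2, Thm.~5.3]{Ca} or the proof of \cite[Prop.~5]{FPS}. Let $C^{(d)}$ be the twist $dy^2=g(x)$.

\begin{prop}\label{prop:rank}
Every element of $J(K)^-$ lies in $2J(K)$ or in $D+2J(K)$. Consequently $J(K)^-$ has rank at most $1$.
\end{prop}

\begin{proof}
A nonzero $Q\in J(K)^-$ is represented by a unique effective divisor of degree $2$, and this corresponds to a $\Q$-rational divisor $(x_1,y_1)+(x_2,y_2)$ on $C^{(d)}$. The points are affine, because the two points at infinity of $C^{(d)}$ are conjugate and have canonical sum. Also $y_j\ne0$, because $g$ is irreducible. Choose $b$ so that $a(x)=b(x-x_1)(x-x_2)$ is a primitive polynomial in $\Z[x]$. Then
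\begin{equation}\label{eq:norm}
N_{L/\Q}\,a(T)=b^6g(x_1)g(x_2)=(b^3d\,y_1y_2)^2\in\Q^{*2}.
\end{equation}

We claim that $a(T)$ has even order at every prime $\mathfrak q$ of $L$. Let $p$ be the rational prime below $\mathfrak q$. If $T\bmod\mathfrak q$ has degree greater than $2$ over $\F_p$, then $a(T)$ is a unit at $\mathfrak q$. This covers $p=2$.

Suppose that $p\nmid2d$ and that $T$ is a simple root of $g$ modulo $\mathfrak q$. Extend $\ord_{\mathfrak q}$ to an algebraic closure of $L_{\mathfrak q}$. By Gauss's lemma, $\ord_{\mathfrak q}a(T)$ is the sum of those numbers $\ord_{\mathfrak q}(x_j-T)$ that are positive. Each of them equals $\ord_{\mathfrak q}g(x_j)=2\ord_{\mathfrak q}y_j$. The product of the corresponding $y_j$ is Galois invariant, so it lies in $L_{\mathfrak q}$, and the sum is even.

Above any $p$, these two cases omit at most one prime, and that prime has residue degree $1$. It is the ramified prime above $743$ or $3701$, or the prime of degree $1$ above $3$ when $(C,d)=(C_3,-3)$. The order at this prime is even by \eqref{eq:norm}, which proves the claim.

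Since the class number is $1$, we have $a(T)=\gamma\xi^2$ with $\gamma$ a unit and $\xi$ prime to $2$. Modulo $2$, the element $a(T)$ is $a(\theta)\in\F_8^*$, a square. By Lemma~\ref{lem:units}, $a(T)\in\pm L^{*2}$. So $Q$ is in the kernel of Cassels's map, as asserted.

Finally, $J(K)[2]=0$ gives $J(K)^-\cap2J(K)=2J(K)^-$. Hence $J(K)^-/2J(K)^-$ has order at most $2$.
\end{proof}

\begin{prop}\label{prop:nonew}
If $(C,d)\ne(C_5,-1)$, then $C(K)=C(\Q)$.
\end{prop}

\begin{proof}
Call a place $v$ of $\Q$ \emph{deficient} if $C^{(d)}$ has no point over an extension of $\Q_v$ of odd degree. We first show that there is exactly one deficient place. At a prime unramified in $K$, the curve $C^{(d)}$ has a model with geometrically integral reduction. That reduction has smooth points over all residue extensions of large degree, so the prime is not deficient. It remains to examine $\infty$ and the ramified prime.

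For $(C_5,-3)$, the real roots of $g_5$ give real points. Over an extension of $\Q_3$ of odd degree, $g_5(x)$ always has even valuation, since $g_5$ is irreducible modulo $3$, whereas $-3$ has odd valuation. So $3$ is the only deficient place.

For $C_3$, the place $\infty$ is deficient since $g_3$ is positive on $\mathbb R$. If $d=-3$, the root of $g_3$ in $\Z_3$ gives a $\Q_3$-point. If $d=-1$, let $\xi$ be a root of $x^3+2x^2-x-1$; it generates the unramified cubic extension of $\Q_2$, and $-g_3(\xi)=4(1-4\xi^2)$. The equation $b^2+b=-\xi^2$ has the solution $\xi^2+\xi$ modulo $2$, which lifts by Hensel's lemma. So $1-4\xi^2=(1+2b)^2$, and $2$ is not deficient.

Now suppose that some $Q\in J(K)^-$ equals $D+2R$ with $R\in J(K)$. Adding the conjugate equation and cancelling $2$ gives $R+\bar R=-D$. The class $B=R+[\infty^+]$ has degree $1$, and $B+\bar B$ is canonical. In other words, $B$ is a Galois-invariant divisor class of degree $1$ on $C^{(d)}$. Consider the obstruction in $\operatorname{Br}(\Q)$ to representing $B$ by a rational divisor. It is nonzero at a deficient place, where there is no rational divisor of odd degree. It vanishes at every other place, where there is a rational divisor of degree $1$. Thus exactly one local invariant is nonzero, contradicting reciprocity.

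By Proposition~\ref{prop:rank}, it follows that $J(K)^-=2J(K)^-$, so this group is finite of odd order. Let $P\in C(K)$. By \eqref{eq:F4}, the points $P$ and $\bar P$ have the same reduction at the prime of $K$ above $2$. Reduction there is injective on torsion of odd order, so $[P-\bar P]=0$ and $P=\bar P$.
\end{proof}

\section{Points over $K$ on the dynamical modular curves}\label{sec:points}

\subsection{Curves of genus $1$}
The curves $E_{11},E_{15},E_{17},E_{24},E_{40}$ are identified in \cite[\S3]{Po}, up to the substitutions $x\mapsto1/x$ and $x\mapsto-x$. On $E_{14}$, the functions $X=(y+x^2-x+3)/2$ and $Y=X(2x-1)$ give the model $Y^2=X(4X^2-11X+8)$. Cremona's tables \cite{Cr} give the following orders of Mordell--Weil groups over $\Q$; the isogeny class of each twist is in parentheses.
\[
\begin{array}{c|c|c|c|c}
E&\text{label}&\#E(\Q)&\#E^{(-1)}(\Q)&\#E^{(-3)}(\Q)\\ \hline
E_{11}&\rm 11A3&5&1\ (\rm176B)&1\ (\rm99D)\\
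E_{14}&\rm 14A4&6&2\ (\rm112C)&2\ (\rm126A)\\
E_{15}&\rm 15A8&4&2\ (\rm240D)&2\ (\rm45A)\\
E_{17}&\rm 17A4&4&\text{not used}&2\ (\rm153C)\\
E_{24}&\rm 24A4&4&2\ (\rm48A)&4\ (\rm72A)\\
E_{40}&\rm 40A3&4&2\ (\rm80A)&\text{not used}
\end{array}
\]
The affine rational points have $x\in\{0,1\}$ on $E_{14}$ and $x=\pm1$ on the other five curves.

\begin{prop}\label{prop:genus1}
For the ten pairs $(E,d)$ in the table, the only points of $E(K)\setminus E(\Q)$ are these:
\begin{enumerate}
\item on $E_{15}$ with $d=-3$, the four points with $3x^2=-1$ or $x=\infty$;
\item on $E_{24}$ with $d=-1$, the four points with $x^2=-1$ or $x=\infty$;
\item on $E_{24}$ with $d=-3$, the four points with $x^2=-3$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $P\mapsto P-\bar P$ embeds $E(K)/E(\Q)$ in $E^{(d)}(\Q)$. This settles $E_{11}$, (A) and (B). For (C), the finite group $E_{24}(K)$ embeds in $E_{24}(\F_7)$, which has order $8$.

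In the other cases $[E(K):E(\Q)]\le2$. Write $E$ as $y^2=x(x^2+ax+b)$, and let $x_0$ be the abscissa of a generator of the $2$-primary part of $E(\Q)$. For $E_{14},E_{15},E_{17},E_{40}$ we may take
\[
(a,b,x_0)=(-11,32,0),\quad(-7,16,4),\quad(9,16,-4),\quad(3,1,-1).
\]
A root $e$ of $x^2+ax+b$ is not in $K$, so the $2$-primary part of $E(K)$ is cyclic. If the index were $2$, the generator would lie in $2E(K)$, and $x_0-e$ would be a square in $K(e)$. It would then be a square or $d$ times a square in $\Q(e)$, and so have square norm. The four norms are $32,4,-4,-1$, which leaves only $E_{15}$ with $d=-1$. There $\pm(x_0-e)$ would be the square of an integer of norm $2$ in $\Q(\sqrt{-15})$, and no such integer exists.
\end{proof}

\subsection{Curves of genus $2$}
The three curves
\[
y^2=x^2(x+1)^2(t(x)^2+4),\qquad y^2=x^2(x+1)^2(t(x)^2+8),\qquad X_1(4)
\]
are the classical modular curves of levels $13$, $18$ and $16$ \cite{Po,Mo2}. Each has six rational points, and on the first two these have $x\in\{0,-1,\infty\}$. Their Jacobians have $19$, $21$ and $20$ rational points \cite{Ogg}. Counting effective divisors of degree $2$ then gives the following \cite[Thm.~2.4]{DFK}: every quadratic point has $x\in\Q$, except those with $x^2+x+1=0$ on the second curve and those with $y=0$ on the third.

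\begin{prop}\label{prop:three}
If $f_c$ has a $3$-cycle in $K$, then it has no other cycle of length at most $3$ in $K$. The $3$-cycle contains a branched point only if $c=-29/16$, and then $5/4$ is the only one.
\end{prop}

\begin{proof}
We use \eqref{eq:three}. Since $-3-4c=t^2+4$ and $1-4c=t^2+8$, a point of period $2$ or $1$ gives a $K$-point with $x=\tau$ on the first or second curve above. As $\tau^2+\tau+1\neq0$, we have $\tau\in\Q$. Then $y^2$ is a positive rational number and $K$ is imaginary, so $y\in\Q$. This forces $\tau\in\{0,-1\}$, a contradiction.

Next suppose that there is a second $3$-cycle, with parameter $\tau'$. (Over $\Q$ this was excluded in \cite{Mo1}, and over all quadratic fields in \cite{Do1}; we give a direct argument.) The function $t$ has degree $3$, and the first cycle already accounts for three parameters with value $t(\tau)$. Since $c$ determines $t^2$, we get $t(\tau')=-t(\tau)$. With $x=\tau\tau'\ne0$ and $s=\tau+\tau'$, this equation becomes
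\[
(x-1)s^2+(x^2-x-1)s-2x=0 .
\]
If $x=1$, then $\tau=\tau'=-1$, which is not allowed. Otherwise the discriminant in $s$ gives an affine point of $E_{14}(K)$ with $x\ne0,1$, contrary to Proposition~\ref{prop:genus1}.

Finally, a branched point gives a point of $C_3(K)$ with $x=\tau$. It is rational by Proposition~\ref{prop:nonew}, so $\tau=1$, $z=5/4$ and $c=-29/16$.
\end{proof}

\begin{prop}\label{prop:four}
No $f_c$ with $c\in K$ has a point of period $4$ in $K$.
\end{prop}

\begin{proof}
A $4$-cycle in $K$ gives four points of $X_1(4)(K)$, none of them rational. At most two have $y=0$. So one of them has $x=a/b$, with $a,b$ coprime integers, and
\[
N:=ab(a^2+b^2)(b^2+2ab-a^2)\in d\,\Q^{*2}.
\]
The four factors are pairwise coprime, except that the last two may share the prime $2$, and the last two are prime to $3$. Hence $a^2+b^2$ is a square or twice a square.

If $d=-1$, then $|a|$ and $|b|$ are squares. The classical theorems on $r^4+s^4=w^2$ and $r^4+s^4=2w^2$ \cite[Ch.~4]{Mor} give $a=\pm b$. But then $N>0$, a contradiction.

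If $d=-3$, then $3\mid ab$, so $a^2+b^2\equiv1\pmod3$ is a square. It follows that $X=3x$ gives a rational point with $Y\ne0$ on
\[
E:\ Y^2=X(X^2-6X-9).
\]
We apply descent by $2$-isogeny \cite[Ch.~III]{ST}; the isogenous curve is $E':Y^2=X(X^2+12X+72)$. The square class of $X$ lies in $\{\pm1,\pm3\}$ on $E$ and in $\{1,2,3,6\}$ on $E'$. With $X=3s$ the two cubics become $27s(s^2-2s-1)$ and $27s(s^2+4s+8)$. Both quadratics are irreducible modulo $3$, so $\ord_3X$ is even. The two descent images therefore have order $2$, and $E$ has rank $0$. Moreover $\#E(\F_5)=8$, and the only rational point of order $2$ is not divisible by $2$, as its class is $-1$. Thus $E(\Q)$ has no point with $Y\neq0$.
\end{proof}

\subsection{The curve $X_0(5)$}

\begin{lem}\label{lem:F9}
If $c\in\Z_3[i]$, then $f_c$ has no $5$-cycle in $\Q_3(i)$.
\end{lem}

\begin{proof}
The points $z_0,\dots,z_4$ of such a cycle are integral, and they reduce to a cycle of length $5$ or $1$ in $\F_9$.

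The image of $f_c$ on $\F_9$ is $c+\{0,\pm1,\pm i\}$. A $5$-cycle would fill this set, so $f_c$ would be injective on it. But every element of $\F_9$, in particular $-2c$, is a sum of two distinct members of $\{0,\pm1,\pm i\}$. So the image contains two distinct elements with sum $0$, and $f_c$ takes the same value at both.

Hence all $z_j$ are congruent modulo $3$. The differences $\delta_j=z_{j+1}-z_j$ satisfy $\delta_{j+1}=(z_j+z_{j+1})\delta_j$. Going once around the cycle gives $(2z_0)^5\equiv1$, so $2z_0\equiv1\pmod3$. Then $0=\sum_j\delta_j/\delta_0\equiv5\pmod3$, which is false.
\end{proof}

\begin{thm}\label{thm:five}
No $f_c$ with $c\in K$ has a point of period $5$ in $K$.
\end{thm}

\begin{proof}
A $5$-cycle in $K$ gives a point $P\in C_5(K)$. If $K=\Q(\omega)$, then $P$ is rational by Proposition~\ref{prop:nonew}. If $K=\Q(i)$, then $c$ is not integral at $3$ by Lemma~\ref{lem:F9}, so $x(P)$ is not a $3$-adic unit by \eqref{eq:c}. Then $P$ is rational by Proposition~\ref{prop:disks} below. In either case $c\in\Q$ and complex conjugation permutes the five points of the cycle. It must fix one of them, which gives a point of period $5$ over $\Q$. This is impossible (\S\ref{sub:45}).
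\end{proof}

\section{Preperiodic graphs over $\Q(i)$ and $\Q(\omega)$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the hypothesis, Proposition~\ref{prop:four} and Theorem~\ref{thm:five}, every cycle in $K$ has length at most $3$.

\emph{Non-generic parameters.} If $0$ is preperiodic, then $c$ is an algebraic integer and the orbit of $0$ stays in the disk $|z|\le2$. Testing the integers of $K$ in that disk for five iterations leaves $c\in\{0,-1,-2,\pm i\}$. For these values and for $c=1/4$ there is a point of period $1$ or $2$ in $K$, so there is no $3$-cycle by Proposition~\ref{prop:three}. Taking repeated preimages of the points of period $1$ and $2$ gives the graphs in the second table of Appendix~\ref{app:graphs}. From now on let $c$ be generic.

\emph{There is a $3$-cycle.} By Proposition~\ref{prop:three} it is the only cycle. If it has no branched point, the graph is 6(3). Otherwise $c=-29/16$, and the points of preperiod $2$ are $\pm3/4$. These have no preimages in $K$, since $41$ and $17$ are not squares in $K$. The graph is 8(3).

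\emph{There is no $3$-cycle.} Compare Lemma~\ref{lem:12} with Proposition~\ref{prop:genus1}. The additional points of $E_{24}$ give $c=0$ or $c=1/4$, which are not generic, and the additional affine points of $E_{15}$ have $y=0$. So conditions (A), (B) and (C) of the lemma never hold, (D) fails over $\Q(i)$, and (E) fails over $\Q(\omega)$. In particular all preperiods are at most $2$, so the graph is determined by its cycles and their branched points.
\begin{itemize}
\item With no cycles, the graph is 0.
\item With two fixed points only, at most one is branched. The graph is 4(1,1) or 6(1,1).
\item With a $2$-cycle only, the graph is 4(2), 6(2) or 8(2)a, and the last requires $K=\Q(\omega)$.
\item With two fixed points and a $2$-cycle, no fixed point is branched. No point of period $2$ is branched over $\Q(\omega)$, and at most one is over $\Q(i)$. The graph is 8(2,1,1) or 10(2,1,1)a, and the last requires $K=\Q(i)$.
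\end{itemize}
Together these cases give the two lists in the theorem.
\end{proof}

\appendix
\section{Two integrals on $X_0(5)$ at the prime $3$}\label{app:3adic}

Let $K=\Q(i)$, and let $J$ be the Jacobian of $C_5$. Let $\Lambda_1,\Lambda_2:J(\Q_3(i))\to\Q_3(i)$ be the logarithms attached to $dx/y$ and $x\,dx/y$; see \cite{MP}. They are homomorphisms. If $P$ and $P'$ lie in one residue disk, then $\Lambda_j([P-P'])$ is found by integrating the local power series term by term from $P'$ to $P$.

\begin{lem}\label{lem:slopes}
There are $\sigma,\rho\in\Z_3$, with $\rho\equiv6\pmod9$, such that
\[
\Lambda_2=\sigma\Lambda_1\ \text{ on } J(\Q),\qquad \Lambda_1=\rho\Lambda_2\ \text{ on } J(K)^- .
\]
\end{lem}

\begin{proof}
Both groups have rank at most $1$, by \S\ref{sub:45} and Proposition~\ref{prop:rank}. So it is enough to test one element of each that has nonzero logarithm. For the class $[(-3,1)-(0,1)]\in J(\Q)$, integration from $x=0$ to $x=-3$ gives $(\Lambda_1,\Lambda_2)\equiv(-3,0)\pmod9$. This proves the first assertion.

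For the second we may work with rational classes on the twist $y^2=-g_5(x)$, since $(x,y)\mapsto(x,iy)$ rescales both differentials by the same factor. Let $H$ be its divisor at infinity. The identity
\[
g_5+x^2/4=(x^2+3x+\tfrac12)(x^4+5x^3+\tfrac{13}2x^2+2)
\]
shows that the equations $x^2+3x+\frac12=0$, $y=x/2$ define a rational divisor $D_0$ on the twist. Put $A=[D_0-H]$; this class also appears in \cite[App.~A]{Do2}. Modulo $27$, the two points of $D_0$ are $(5,5/2)$ and $(-8,-4)$. They reduce to $(-1,1)$ and $(1,-1)$ modulo $3$.

We double $A$ three times modulo $27$. With $a_0=(x-5)(x+8)$, direct expansion gives
\[
V_j^2+g_5\equiv\kappa_j\,a_{j-1}^2\,a_j\pmod{27}
\]
for the following data.
\[
\begin{array}{c|c|c|c}
j&V_j&\kappa_j&a_j\\ \hline
1&4x^3-2x^2+x-7&17&x^2+11x+7\\
2&-2x^3+13x^2+13x-7&5&x^2+7x-2\\
3&3x^3-x^2+11x+10&10&(x-8)(x+5)
\end{array}
\]
Modulo $3$, every $a_j$ has its roots in $\{\pm1\}$, and every cubic $y=V_j(x)$ passes through $(-1,1)$ and $(1,-1)$. The function $x$ is a local coordinate at these two points. Let $D_j$ be the divisor over $\Z/27\Z$ that is supported at them and cut out by $a_j$. The divisor of $y-V_j$ is then $2D_{j-1}+D_j-3H$. Hence $[D_3-H]=-8A$ and $[D_3-D_0]=-9A$ in the group of $\Z/27\Z$-points of the Jacobian.

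The logarithms map the kernel of reduction modulo $27$ into $27\Z_3$. So, modulo $27$, the logarithms of $-9A$ are the sums of the integrals from $x=5$ to $8$ and from $x=-8$ to $-5$, each in its own disk. Modulo $(3,s^3)$ we have $-g_5(-1+s)\equiv1+s$ and $-g_5(1+s)\equiv1-s^2$. In the two disks this gives
\[
\frac1{y(5+s)}\equiv4+s+0\cdot s^2+\cdots,\qquad \frac1{y(-8+s)}\equiv2+0\cdot s+s^2+\cdots,
\]
where the constant terms $2/5$ and $-1/4$ are given modulo $9$ and the next two coefficients modulo $3$. Now integrate from $s=0$ to $3$. The omitted terms contribute $0$ modulo $27$, and $x/y\equiv2$ at both starting points. Therefore
\[
\Lambda_1(-9A)\equiv3\cdot6+\frac92+9\equiv18\pmod{27},\qquad \Lambda_2(-9A)\equiv3(2+2)\equiv3\pmod9 .
\]
The ratio $\rho$ of these numbers is $6$ modulo $9$.
\end{proof}

\begin{prop}\label{prop:disks}
If $P\in C_5(K)$ and $x(P)$ is not a $3$-adic unit, then $P\in C_5(\Q)$.
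\end{prop}

\begin{proof}
The point $P$ reduces to one of $(0,\pm1)$, $\infty^\pm$, so $\bar P$ lies in the same disk. Let $w$ be the coordinate $x$ or $1/x$ on this disk, evaluated at $P$. Then $w\in3\Z_3[i]$. Suppose that $w\ne\bar w$. The quotient
\[
\frac{w^k-\bar w^k}{k(w-\bar w)}
\]
has valuation at least $k-1-\ord_3k$. It is therefore divisible by $3$ for $k\ge2$ and by $9$ for $k\ge4$.

First let $x(P)\equiv0\pmod 3$. By Lemma~\ref{lem:slopes}, the integral of $(1-\rho x)\,dx/y$ from $\bar P$ to $P$ is zero. But the integrand is a power series over $\Z_3$ with unit constant term, so the integral is $w-\bar w$ times a unit. This is a contradiction.

Otherwise, after applying the hyperelliptic involution if necessary, $P$ lies in the disk of $\infty^+$. There $y=x^3(1+4w+\cdots)$, so the two integrals from $\infty^+$ to $P$ are
\[
\lambda_1(w)=-\left(\frac{w^2}2-\frac{4w^3}3+\cdots\right),\qquad \lambda_2(w)=-\left(w-2w^2+\cdots\right).
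\]
Write $w=3(r+si)$ with $r,s\in\Z_3$. Modulo $9$ we have $\lambda_1(w)\equiv0$ and $\lambda_2(w)\equiv-w$. Applying Lemma~\ref{lem:slopes} to $[P+\bar P-2\infty^+]\in J(\Q)$ gives $w+\bar w\equiv0\pmod9$, that is, $3\mid r$. Consequently
\begin{align*}
\frac{\lambda_1(w)-\lambda_1(\bar w)}{w-\bar w}&\equiv-\bigl(3r-36r^2+12s^2\bigr)\equiv-3s^2\pmod9,\\
\frac{\lambda_2(w)-\lambda_2(\bar w)}{w-\bar w}&\equiv-1\pmod3 .
\end{align*}
Applying Lemma~\ref{lem:slopes} to $[P-\bar P]\in J(K)^-$ now gives $3s^2\equiv6\pmod9$. So $s^2\equiv2\pmod3$, which is impossible. Hence $w=\bar w$ and $P=\bar P$.
\end{proof}

\section{The graphs}\label{app:graphs}

The labels are those of \cite{DFK,Do2}: they record the number of vertices and the cycle lengths, and $\infty$ is omitted. The graph 0 is empty. Each graph in the first table consists of its cycles, the negatives of the periodic points, and two further vertices mapping to $-z$ for each branched point $z$.

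\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
Cycle lengths & No branched point & One branched point & Two branched points\\ \hline
$1,1$ & 4(1,1) & 6(1,1) & \\
$2$ & 4(2) & 6(2) & 8(2)a\\
$3$ & 6(3) & 8(3) & \\
$2,1,1$ & 8(2,1,1) & 10(2,1,1)a (of period $2$) &
\end{tabular}
\end{center}

The remaining graphs come from the non-generic parameters. The arrows are given by $z\mapsto z^2+c$, and the graph for $c=-i$ is the conjugate of the one for $c=i$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$c$ & $K$ & Vertices & Graph\\ \hline
$-1$ & both & $0,\pm1$ & 3(2)\\
$-2$ & both & $0,\pm1,\pm2$ & 5(1,1)a\\
$0$ & $\Q(i)$ & $0,\pm1,\pm i$ & 5(1,1)b\\
$i$ & $\Q(i)$ & $0,\pm i,\pm(1-i)$ & 5(2)a\\
$1/4$ & $\Q(i)$ & $\pm\frac12,\ \pm(\frac12+i),\ \pm(\frac12-i)$ & 6(2,1)\\
$0$ & $\Q(\omega)$ & $0,\pm1,\pm\omega,\pm\omega^2$ & 7(2,1,1)a\\
$1/4$ & $\Q(\omega)$ & $\pm\frac12,\ \pm\frac12\sqrt{-3}$ & 4(1)
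\end{tabular}
\end{center}

\end{document}
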